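\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\tM}{\tilde M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Fluctuations of the wave-packet width in quasi-1D disordered media:
the exponent is at most $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wave-packet started at one site and evolved by a real Gaussian band
random matrix of bandwidth $b$. Simulations have suggested that, in the steady
state, the relative sample-to-sample fluctuations of the packet width decay as
$b^{-\delta}$ with $\delta=0.75\pm0.03$. We prove that this is not the
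asymptotic law: for the same model and the same initial condition,
$\Delta_{\tM}/\tM\ge c\,b^{-1/2}$. The fluctuations come from the random energy
distribution of the initial state, combined with the energy dependence of the
localization length. We also prove that $\tM\le Cb^4$ at all times, with no
logarithmic factor, and that the long-time average of $\tM$ is at least $b^4/4$.
\end{abstract}

\section{Introduction}

Band random matrices (BRM) are a standard model of disordered wires. Their
eigenvectors are localized on the scale $b^2$, where $b$ is the bandwidth.
This prediction \cite{FM} now has rigorous support from both sides.
Delocalization and quantum diffusion below that scale were proved, in the bulk
of the spectrum, by Yau and Yin \cite{YY} and by Erd\H{o}s and Riabov \cite{ER}.
Drogin \cite{Dr} proved exponential decay on the scale $b^2$ for block matrices,
with a power of $b$ in the prefactor. Poisson statistics \cite{FZ} and the
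critical crossover \cite{GR} have also been obtained for block models.

The sample-to-sample fluctuations of a spreading packet are less well
understood. Let $\tM$ be the mean square displacement and $\Delta_{\tM}$ its
standard deviation over the disorder. Adding $b^2$ independent contributions
would give $\Delta_{\tM}/\tM\sim b^{-1}$. A slower decay was observed in
\cite{IKPT}. Politi, Ruffo and Tessieri \cite{PRT} simulated bandwidths up to
$b=30$ and concluded that in the steady state $\Delta_{\tM}/\tM\sim b^{-\delta}$
with $\delta=0.75\pm0.03$. We know of no rigorous result on this exponent.

There is a simple reason to expect larger fluctuations. The energy distribution
of the initial state is determined by the matrix elements near the origin, and
it fluctuates at order $b^{-1/2}$, as it does for Wigner matrices \cite{PRS}.
Energies near the band edges spread less than central ones, so the width should
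inherit this fluctuation. The difficulty is to follow so small an effect to
arbitrarily long times, where resolvent expansions fail, and over the whole
spectrum, since a $\delta$-like packet contains all energies. We use the fact
that the squared displacement operator almost commutes with the Hamiltonian.
This reduces the problem to times slightly longer than $b$.

In this way we prove that $\Delta_{\tM}/\tM\ge c\,b^{-1/2}$ in the steady state,
for exactly the model of \cite{PRT} (Theorem~\ref{th2}). Hence $\delta\le1/2$.
The proof needs the size of $\tM$ up to constants. The bounds of \cite{Dr} lose
logarithms and do not cover the strictly banded matrix, so we first prove that
$\tM$ saturates at order $b^4$ (Theorem~\ref{th1}). We do not prove a matching
upper bound on $\Delta_{\tM}$.

\section{Model and analytical technique}

Let $H=(H_{ij})_{i,j\in\mathbb Z}$ be real symmetric, with independent centred
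Gaussian entries of variance
\[
S_{ij}=\frac{1+\delta_{ij}}{d}\quad\text{if }|i-j|\le b,\qquad
S_{ij}=0\quad\text{otherwise},\qquad d=2b+2 .
\]
This is the matrix of \cite{PRT} divided by $\sqrt d$, which only changes the
unit of time. The rows of $S$ sum to one. By Carleman's criterion $H$ is almost
surely essentially self-adjoint on finitely supported vectors, so the evolutions
on finite intervals converge strongly to $e^{-itH}$. With $e_j$ the coordinate
vectors and $\psi(t)=e^{-itH}e_0$, put
\[
u(t)=\sum_j j^2|\psi_j(t)|^2,\qquad \tM(t)=\E u(t),\qquad
\Delta_{\tM}(t)^2=\operatorname{Var}u(t).
\]
Constants $C,c>0$ never depend on $b$, on $t$ or on the volume. We write $X$ for
the position operator and $\rho$ for the semicircle density on $[-2,2]$. Its
orthonormal polynomials are $U_k(2\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$.
Wick's rule gives, in any volume,
\begin{equation}\label{wick}
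\E(H^{2n})_{ii}\le2^n(2n-1)!!,\qquad \E\big(e^{H^2/8}\big)_{ii}\le\sqrt2 .
\end{equation}
As usual, only planar pairings contribute to the mean of a fixed polynomial, up
to $O(1/b)$.

We need two estimates on eigenvectors and three on resolvents. For the first
two, restrict $H$ to $\{1,\dots,N\}$ and write
\[
\N[F]=\E\sum_\alpha F(H,E_\alpha,\phi_\alpha),\qquad p_I=\sum_{i\in I}\phi_i^2 .
\]
The sum runs over eigenvalues and unit eigenvectors, so $\N[p_I]=|I|$.

\begin{lemma}\label{loc}
If the intervals $I$ and $J$ are separated by $R$ sites, then
\[
\N\big[\sqrt{p_Ip_J}\big]\le C\sqrt{|I||J|}\;e^{-c\sqrt R/b}.
\]
\end{lemma}

The proof uses Schenker's principle \cite{Sch} that logarithmic fluctuations
under tilted measures force decay; see also \cite{CS}. The fluctuations are
produced by deforming the matrix, as in \cite{CPSS,Dr}. Here we deform an
eigenvector, in coordinates of Kunz--Souillard type \cite{KS}, and this avoids
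powers of $b$ in the prefactor.

\begin{proof}
\emph{Coordinates.} Almost surely the spectrum is simple and no eigenvector has
a zero component. Let $\phi_{\le j}$, $\phi_{<j}$ denote truncations of $\phi$, and put
\[
q_j=\phi_{j-1}/\phi_j,\qquad y_j=\log|q_j|,\qquad w_j=\phi_{\le j}/\phi_j .
\]
Then $e_j=w_j-q_jw_{j-1}$ and $(H-E)w_N=0$. Therefore
\begin{equation}\label{fact}
H-E=\Theta^TL\Theta,\qquad L_{il}=\langle w_i,(H-E)w_l\rangle\quad(i,l<N),
\end{equation}
where $\Theta$ is the $(N-1)\times N$ bidiagonal matrix with $\Theta_{ii}=1$ and
$\Theta_{j-1,j}=-q_j$. Since $(H-E)\phi_{\le l}=-(H-E)\phi_{>l}$, the matrix $L$
has bandwidth $b-1$. Conversely, every such symmetric $L$ gives an $H$ of
bandwidth $b$.

We compute the Jacobian in two steps. At fixed $(E,q)$, the entry $H_{ij}$ with
$i<j$ equals $-q_jL_{i,j-1}$ plus terms involving entries of $L$ further from
the diagonal. This gives the factor $\prod_j|q_j|^{n_j}$, with $n_j=\min(b,j-1)$.
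At fixed off-diagonal entries, and with the normalization $\phi_N=1$,
\[
\phi_i\,dH_{ii}=\phi_i\,dE-\big((H-E)\,d\phi\big)_i .
\]
So the Jacobian of $(E,y)\mapsto(H_{ii})_i$ is $\|\phi\|^2$ times the leading
principal minor of $H-E$ of order $N-1$, which is $\det L$. Returning to unit
vectors, for each choice of signs of the $q_j$,
\begin{equation}\label{palm}
d\N=\mathrm{const}\cdot e^{-d\Tr H^2/4}\,\phi_N^{-2}\,|\det L|\,
e^{\sum_jn_jy_j}\,dE\,dL\,dy .
\end{equation}

\emph{Tilted measures.} Let $I$ lie to the left of $J$, fix $E_0\ge1$, and set
\[
\Phi(s)=\log\frac{\N[p_I^{1-s}p_J^s;\,|E|\le E_0]}{|I|^{1-s}|J|^s},\qquad0\le s\le1 .
\]
By H\"older's inequality $\Phi\le0$. For $0<s<1$ we have
$\Phi''(s)=\operatorname{Var}_s\log(p_I/p_J)$, where $\E_s$ and
$\operatorname{Var}_s$ refer to the normalized tilted measure.

Between $I$ and $J$ place $r=\lfloor R/6b\rfloor$ disjoint intervals of length
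$6b$; we may assume $r\ge1$. Call the middle $4b$ sites of each a window $K$,
and let $h_K$ be the norm of $H$ restricted to the whole interval. Let
$\partial_j=\partial/\partial y_j$, which dilates $\phi_{<j}$ relative to
$\phi_{\ge j}$. By (\ref{palm}), the tilted density depends on the window
variables through $e^{-W}$, where
\[
W=\tfrac d4\Tr H^2-\sum_j(n_j+2-2s)\,y_j .
\]
For $j\in K$ put $a_j=\phi_j^2/p_K$. It depends only on the $y_i$ with $i\in K$,
and $|\partial_ia_j|\le2a_j$. The vector field $\sum_ja_j\partial_j$ maps
$\log(p_I/p_J)$ to $2r$. With $\Sigma=\sum_j(a_j\partial_jW-\partial_ja_j)$,
integration by parts gives $\E_s\Sigma=0$ and
\begin{equation}\label{CR}
\E_s\big[\Sigma\log(p_I/p_J)\big]=2r,\qquad
\E_s\Sigma^2=\E_s\sum_{i,j}\big(a_ia_j\,\partial_i\partial_jW+\partial_ia_j\,\partial_ja_i\big).
\end{equation}
There are no boundary terms: the $a_j$ are bounded, and the estimates below
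bound $\Sigma$ and all the terms in the second formula by polynomials in $\|H\|$.

Put $\xi_j=(H-E)\phi_{<j}$. From (\ref{fact}) and
$\partial_j\Theta=-\Theta\phi_{<j}e_j^T/\phi_j$ we get
\[
\partial_jH=-\frac{\xi_je_j^T+e_j\xi_j^T}{\phi_j},\qquad
\partial_i\partial_jH=\delta_{ij}\partial_jH+
\frac{\langle\phi_{<i},\xi_j\rangle}{\phi_i\phi_j}\,(e_ie_j^T+e_je_i^T).
\]
The vector $\xi_j$ is supported in $[j-b,j+b)$, is orthogonal to $\phi$, and
also equals $-(H-E)\phi_{\ge j}$. Let $v_j$ be the restriction to $K$ of
$\phi_{<j}$ if $j$ is in the right half of $K$, and of $-\phi_{\ge j}$
otherwise. Then $\xi_j=(H-E)v_j$ on $[j-b,j+b)$. Hence, for $i,j\in K$,
\[
\|v_j\|^2\le p_K,\qquad \|\xi_j\|^2\le(h_K+E_0)^2p_K,\qquad
\langle\phi_{<i},\xi_j\rangle=\langle v_i,\xi_j\rangle\ \text{ if }|i-j|\le b .
\]
Different windows do not interact, and one window contributes to
$\sum a_ia_j\partial_i\partial_jW$ the amount
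\[
\frac d2\Big\|\sum_ja_j\partial_jH\Big\|_{\HS}^2
+\frac d{p_K^2}\sum_{i,j}H_{ij}\langle\phi_iv_i,\phi_j\xi_j\rangle
+\sum_ja_j^2\,\partial_j\big(\tfrac d4\Tr H^2\big).
\]
The first term is at most $2d(h_K+E_0)^2$ and the second at most
$d\,h_K(h_K+E_0)$. After one more integration by parts, the mean of the third is
$\E_s\sum_j[(n_j+2-2s)a_j^2+\partial_ja_j^2]\le b+6$. Thus (\ref{CR}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{curv}
\Phi''(s)\ge\frac{c\,r^2}{b\sum_K\E_s(h_K+E_0)^2}.
\end{equation}

\emph{Conclusion.} Under the original law the $h_K$ are independent, and
$\E e^{h_K^2/C}\le e$ by the standard norm bound for Gaussian matrices. The
density of $H$ under $\E_s$, relative to that law, is at most $e^{-\Phi(s)}$, by
H\"older's inequality. Jensen's inequality now gives
$\E_s\sum_Kh_K^2\le C(r-\Phi(s))$.

If $\Phi(s)<-r$ for some $s$, then $\Phi(1/2)\le-r/2$ by convexity. Otherwise
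(\ref{curv}) gives $\Phi''\ge cr/(bE_0^2)$ on $(0,1)$. In both cases
$\Phi(1/2)\le-cR/(bE_0)^2$. By (\ref{wick}), the energies $|E|>E_0$ contribute
at most $\sqrt{2|I||J|}\,e^{-E_0^2/8}$. For $R\ge b^2$ take $E_0^4=R/b^2$; for
smaller $R$ the lemma follows from Cauchy--Schwarz.
\end{proof}

Lemma~\ref{loc} controls the moments of the steady-state profile. Let $\mu_N$ be
the probability law of the pair $(E,x=i-j)$ with weights
$N^{-1}\N[\phi_i^2\phi_j^2\,\cdot\,]$. Cutting the chain into intervals of length
$b^2$ and using $p_Ip_J\le\sqrt{p_Ip_J}$, we obtain, for every $n$ and $N\ge b^2$,
\begin{equation}\label{mom}
\int|x|^n\,d\mu_N\le C_nb^{2n}.
\end{equation}
The first moment can be computed at each energy. We use the Toda flows, which
are isospectral and preserve the band \cite{DNT}. For tridiagonal matrices it is
known that they preserve the thermal ensembles and transport the localized
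eigenvectors \cite{Ag}.

\begin{lemma}\label{toda}
For every polynomial $f$,
\[
\lim_{N\to\infty}\int f'(E)\,|x|\,d\mu_N=
\frac{b(b+1)}2\Big(\int f(E)\,E\,\rho(E)\,dE+O_f(1/b)\Big).
\]
For $f(E)=E$ the limit is exactly $b(b+1)/2$.
\end{lemma}

\begin{proof}
For a symmetric matrix $M$, let $\pi M$ be the lower triangular matrix with
$\pi M+(\pi M)^T=2M$. Fix an eigenvalue label, take $M=\phi\phi^T$, and consider
the flow
\[
\dot H=[\pi M,H]=[\Xi,H],\qquad\Xi_{ij}=\operatorname{sgn}(i-j)\,\phi_i\phi_j .
\]
The first form creates no entries above the band. The second shows that $H$
stays symmetric, that its spectrum is conserved, and that $\dot\phi=\Xi\phi$.

For symmetric $M'$ we have $\Tr(M'\dot H)=\Tr(H[\pi M',\pi M])$. The right side
is antisymmetric in $(M,M')$. It involves only the entries of $M$ inside the
band, and these form the gradient of $E$. So the second derivatives of $E$
cancel in the divergence of the flow. What remains is
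$\sum_a\Tr(M_a[\pi M_a,\pi M])$, summed over an orthonormal basis of symmetric
band matrices. The basis element attached to a pair $i>j$ contributes
$\phi_j^2-\phi_i^2$, and the diagonal elements contribute zero. Therefore
\[
\operatorname{div}\dot H=\langle\phi,(N_1-N_2)\phi\rangle ,
\]
where $N_1,N_2$ are diagonal, have entries in $[0,b]$, and are supported on the
first and the last $b$ sites respectively. The Gaussian weight is conserved, so
$\N[\dot F]=-\N[F\operatorname{div}\dot H]$. To justify this identity, insert a
cutoff depending only on the spectrum, which is constant along the flow.

Take $F=f(E)\big(\langle\phi,X\phi\rangle\Tr H-\Tr XH\big)$. With
$\ell=\sum_{i,j}|i-j|\phi_i^2\phi_j^2$ and $H^\sharp_{ij}=|i-j|H_{ij}$,
\[
\dot F=f(E)\big(\ell\,\Tr H-\langle\phi,H^\sharp\phi\rangle\big).
\]
We claim that $\N[F\operatorname{div}\dot H]=O(\sqrt N)$ at fixed $b$ and $f$.
Since $F$ does not change when a constant is added to $X$, it suffices by
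symmetry to treat $N_1$. First, $\E[\Tr(N_1f(H))\Tr XH]=O(1)$, because the first
factor involves only entries near the left end. Second, by Cauchy--Schwarz the
other term is at most
\[
\N\big[f(E)^2\langle\phi,N_1\phi\rangle(\Tr H)^2\big]^{1/2}\;
\N\big[\langle\phi,N_1\phi\rangle\langle\phi,X^2\phi\rangle\big]^{1/2}.
\]
These factors are $O(\sqrt N)$ and, by Lemma~\ref{loc}, $O(1)$.

Adding a multiple of the identity to $H$ does not change the eigenvectors.
Gaussian integration by parts in that direction gives
$\N[f(E)\,\ell\Tr H]=\frac2d\N[f'(E)\,\ell]$. Consequently
\[
\lim_{N\to\infty}\frac1N\N[f'(E)\,\ell]=\frac d2\,\E\big(f(H)H^\sharp\big)_{00}.
\]
In a planar pairing the marked step has mean length $b(b+1)/d$, independently of
the other steps. This gives the formula, with no error when $f(E)=E$.
\end{proof}

We now turn to the resolvent. On translation-covariant random matrices,
$\tr A=\E A_{00}$ is a finite trace. The norms $\|A\|_p=(\tr|A|^p)^{1/p}$ satisfy
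H\"older's inequality. We put $A(s)=e^{isH}Ae^{-isH}$ and $\LL A=[H,A]$. The
operator $\LL$ is self-adjoint for $\langle A,A'\rangle=\tr A^*A'$.

Lemmas \ref{short}--\ref{key} are proved on a ring of $b^{10}$ sites. The two
quantities that we later use on $\mathbb Z$, called $P$ and $\mathcal I$ below,
are Laplace transforms in time at rates larger than $b^{-2}$. Times $s>b^3$ are
therefore negligible. For $s\le b^3$, (\ref{wick}) allows us to replace $e^{isH}$
by its Taylor polynomial of degree $b^8$, which does not distinguish the ring
from the line. So these quantities agree on the two lattices up to $O(b^{-p})$
for every $p$.

Let $G=(H-z)^{-1}$ with $z=E+i\eta$, and $\kappa=\big||E|-2\big|$. Let $m(z)$ be
the Stieltjes transform of $\rho$, so that $m+1/m=-z$. An event is
\emph{overwhelming} if it fails with probability $O(b^{-p})$ for every $p$. We
omit the contributions of the complementary events, which are negligible since
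$\|G\|\le1/\eta$. By \cite[Theorem 1.1]{BvH} and Gaussian concentration,
$\|H\|\le2+b^{-1/4}$ is overwhelming.

We use the local semicircle law of \cite[Theorem 2.3]{EKYY}, which for our
matrix reads as follows. Let $\Gamma=\|(1-m^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}$
and fix $\gamma'\in(0,1/2)$ and $\epsilon>0$. Consider the points $z$ with
$|E|\le10$ and $\eta\le10$ for which
$(b+1)\eta\ge\max\big((b+1)^{\gamma'}\Gamma^3,(b+1)^{2\gamma'}\Gamma^4\im m\big)$
holds on the whole segment from $z$ to $E+10i$. With overwhelming probability,
at all such points,
\[
\max_{i,j}|G_{ij}-m\delta_{ij}|\le b^\epsilon\Big(\sqrt{\frac{\im m}{b\eta}}+\frac1{b\eta}\Big).
\]

Here $\Gamma\le C/\theta$, with $\theta=|1-m^2|\asymp\sqrt{\kappa+\eta}$. Indeed,
the symbol of $S$ satisfies, for $|p|\le\pi$,
\[
|\hat S|\le\frac C{1+b|p|},\qquad|\hat S'|\le Cb\min(1,b|p|),\qquad
|1-m^2\hat S|\ge c\big(\theta+\min(1,b^2p^2)\big).
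\]
By Plancherel's identity, the kernel $T_j$ of $S^2(1-m^2S)^{-1}$ on $\mathbb Z$
has $\sum|T_j|^2\le Cb^{-1}\theta^{-3/2}$ and $\sum j^2|T_j|^2\le Cb\,\theta^{-5/2}$.
Splitting the sum at $|j|=b\,\theta^{-1/2}$ gives $\sum|T_j|\le C/\theta$, and
periodization preserves this bound. Since $\im m\le C\theta$, we conclude that
for fixed $\gamma\in(0,1)$, with overwhelming probability,
\begin{equation}\label{ll}
\max_{i,j}|G_{ij}-m\delta_{ij}|\le Cb^{-\gamma/4}\sqrt{\kappa+\eta}
\qquad\text{whenever}\quad b\eta(\kappa+\eta)^{3/2}\ge b^\gamma .
\end{equation}

This stops short of $\eta=1/b$, and we have to go slightly further. The stronger
laws of \cite{ER} do so, but only at a fixed distance from the edges. We gain
what is needed from the spreading of the packet at short times. Put
\[
\eta_0=b^{-1/20},\qquad
P(j)=2\eta_0\int_0^\infty e^{-2\eta_0s}\,\E|\psi_j(s)|^2ds
=\frac{\eta_0}\pi\int\E|G_{0j}(E+i\eta_0)|^2dE .
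\]
Let $\hat G$ be the resolvent of the minor without site $0$. Let $\Pi$ project
on the sites $0<|l|\le b$, and put $h=\Pi He_0$ and $g_i=G_{ii}$. The Schur
complement formulas are
\begin{equation}\label{schur}
\frac1{g_0}=H_{00}-z-h^T\hat Gh,\qquad
G_{0l}=-g_0\,h^T\hat Ge_l\ \ (l\ne0),\qquad
\hat G_{il}=G_{il}-\frac{G_{i0}G_{0l}}{g_0}.
\end{equation}
The next lemma is a crude version of the diffusion profile of \cite{EKYY2},
valid at all energies.

\begin{lemma}\label{short}
$P(|j|\le2b)+P(|j|>b\eta_0^{-3/4})\le C\eta_0^{1/2}$.
\end{lemma}

\begin{proof}
The energies $|E|>10$ contribute mass $O(\eta_0)$ to $P$. For $|E|\le10$ let
$t_l=\E|G_{0l}(E+i\eta_0)|^2$. By (\ref{ll}), $g_0=m+O(b^{-1/5})$. Insert this
in the second formula of (\ref{schur}) and average over $h$. Then replace
$\hat G$ by $G$; the difference has Hilbert--Schmidt norm
$\|Ge_0\|^2/|g_0|\le1/\eta_0$. We obtain
\[
\big\|t-|m|^2(e_0+St)\big\|_{\ell^1}\le Cb^{-1/5}\eta_0^{-2}.
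\]
Since $1-|m|^2\ge c\eta_0$, it follows that
$P\le C\eta_0\sum_{n\ge0}(1-c\eta_0)^nS^ne_0$, up to an error $O(\eta_0)$ in
$\ell^1$. The walk $S^ne_0$ has variance at most $nb^2$, and gives mass at most
$C(n+1)^{-1/2}+Cb^{-9}$ to $[-2b,2b]$. Summing over $n$ gives both bounds.
\end{proof}

From now on $\beta>0$ is small and fixed, and
\[
\eta_*=b^{-1-\beta},\qquad\kappa_0=b^{-\beta/2},\qquad B=b^{3\beta},\qquad
\Lambda_i=|g_i-m|+\max_{l\ne i}|G_{il}| .
\]

\begin{lemma}\label{below}
For $z=E+i\eta_*$ with $|E|\le2-\kappa_0$, the event $\max|G_{il}|\le B$ is
overwhelming. Moreover, with an absolute constant $C$,
\[
\int_{|E|\le2-\kappa_0}\E\Lambda_0\,dE\le b^{-1/160+C\beta}.
\]
\end{lemma}

\begin{proof}
At these energies (\ref{ll}) applies at all heights $\eta\ge b^{-1+\beta}$. To
go lower, use that $\im g_i/\eta$ decreases in $\eta$, and that
$|\partial_\eta G_{il}|\le\eta^{-1}\max_j\im g_j$. We find that, with
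overwhelming probability,
\begin{equation}\label{crude}
\max_{i,l}|G_{il}|\le B,\qquad\min_i\im g_i\ge1/B\qquad(\eta_*\le\eta\le1).
\end{equation}
Also $\im m\ge1/B$. We work on this translation-invariant event.

\emph{Size of the errors.} Let $\mathcal E=b^{-1}\|\Pi|\hat G|\Pi\|_{\HS}$, where
$|\hat G|=(\hat G^*\hat G)^{1/2}$. For real $x,y$,
\[
\int_{-2}^2\frac{dE}{|x-z||y-z|}\le
\frac C{\eta_*}\,\frac{4\eta_0^2}{(x-y)^2+4\eta_0^2}+\frac{C\log b}{\eta_0}.
\]
Apply this in the eigenbasis of the minor $\hat H$, with weights
$\Pi_{\alpha\alpha'}^2$. The Lorentzian produces the Laplace average, at rate
$2\eta_0$, of $\|\Pi e^{is\hat H}\Pi\|_{\HS}^2$. By Duhamel's formula,
$\E\|e^{is\hat H}-e^{isH}\|_{\HS}^2\le Cs^2$, where $\hat H$ is extended by zero.
So by Lemma~\ref{short} this average has mean at most $Cb\eta_0^{1/2}$, and
\begin{equation}\label{gain}
\int_{-2}^2\E\mathcal E^2\,dE\le Cb^{\beta-1/40}.
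\end{equation}

Next, $|\hat G|\le C+C\int_{\eta_*}^1\im\hat G(E+i\eta)\,d\eta/\eta$ as operators.
With (\ref{schur}) and (\ref{crude}) this gives $|\hat G|_{ll}\le B^C$. Given the
minor, $h^T\hat Ge_l$ is Gaussian with variance
\[
d^{-1}\|\Pi\hat Ge_l\|^2\le d^{-1}\big\|\Pi|\hat G|\Pi\big\|\,|\hat G|_{ll}
\le\mathcal E\,|\hat G|_{ll}.
\]
Similarly, $h^T\hat Gh$ has conditional standard deviation at most
$Cb^{-1}\|\Pi\hat G\Pi\|_{\HS}\le C\mathcal E$. Define $\varepsilon_i$ by
$-1/g_i=z+(Sg)_i+\varepsilon_i$. Then (\ref{schur}) gives
\begin{equation}\label{err}
\E\max_{l\ne0}|G_{0l}|^2+\E|\varepsilon_0|\le B^C(\E\mathcal E+b^{-1/2}).
\end{equation}

\emph{Stability.} We use the hyperbolic distance, a standard tool for Dyson
equations \cite{AEK}. Put $v_i=g_i-m$ and $r_i=\im g_i$. Then
\[
v=mg\,(Sv+\varepsilon),\qquad r=|g|^2(\eta_*+Sr+\im\varepsilon).
\]
Since $|m|\le1$, (\ref{crude}) yields
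$|v_0|^2/r_0\le|(Sv)_0|^2/(Sr)_0+B^C|\varepsilon_0|$. On the other hand,
\[
\sum_lS_{0l}\frac{|v_l|^2}{r_l}-\frac{|(Sv)_0|^2}{(Sr)_0}
=\sum_lS_{0l}\,r_l\Big|\frac{v_l}{r_l}-\frac{(Sv)_0}{(Sr)_0}\Big|^2 .
\]
By translation invariance, the right side has mean at most $B^C\E|\varepsilon_0|$.

The ratio $v_l/r_l$ determines $g_l$, because $\im(v_l/r_l)=1-\im m/r_l$. This
gives $|g_l-g_{l'}|\le B^C|v_l/r_l-v_{l'}/r_{l'}|$. Hence
$\sum_l(S^2)_{0l}\E|g_l-g_0|^2\le B^C\E|\varepsilon_0|$. As $S\le4S^2$ entrywise,
the same bound holds for $\E|g_0-(Sg)_0|^2$. Finally,
\[
(g_0-m)(g_0-1/m)=g_0\big(g_0-(Sg)_0-\varepsilon_0\big),\qquad|g_0-1/m|\ge r_0\ge1/B .
\]
With (\ref{err}) we get $\E\Lambda_0\le B^C(\E\mathcal E+b^{-1/2})^{1/2}$, and
(\ref{gain}) finishes the proof.
\end{proof}

The last estimate concerns the variables with which we shall test the packet
width. They are the cycle sums familiar from central limit theorems for band
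matrices \cite{AZ}. Fix an even $k\ge2$; constants may now depend on $k$. Let
\[
Q_i=\sum_{\omega}:\!H_{ii_1}H_{i_1i_2}\cdots H_{i_{k-1}i}\!:\,,\qquad D=\operatorname{diag}(Q_i).
\]
The sum is over closed walks $\omega$ with distinct vertices
$i,i_1,\dots,i_{k-1}$ and steps of length at most $b$. Wick ordering matters
only for $k=2$, where $Q_i=\sum_{0<|l-i|\le b}(H_{il}^2-1/d)$.

The number $n_k$ of these walks is of order $d^{k-1}$. Let $\partial_\omega$ be
the product of the derivatives along the edges of $\omega$. Then
$\E[Q_0F]=d^{-k}\sum_\omega\E\,\partial_\omega F$, and in particular
\begin{equation}\label{sig}
\E Q_0=0,\qquad\E Q_0^2=\tr\big(DU_k(H)\big)=\sigma:=2n_kd^{-k}\asymp1/b .
\end{equation}

\begin{lemma}\label{key}
If $\beta$ is small enough in terms of $k$, then as $b\to\infty$
\[
\mathcal I:=\big\langle D,(1+\LL^2/4\eta_*^2)^{-1}D\big\rangle\le\sigma^2(1+o(1)).
\]
\end{lemma}

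\begin{proof}
\emph{Expansion.} We need $\eta\sum_j\E[Q_0Q_jF_j]$, where $F_j$ is a product of
two factors, each equal to $G_{0j}$ or $\overline{G_{0j}}$. Suppose that
$\max|G_{il}|\le B'$ is overwhelming, with $B'\ge1$. Expand the product of the
Wick monomials of $\omega$ and $\omega'$ according to the number $s$ of
contracted edges, and integrate the remaining entries by parts. Each term
carries a factor $d^{s-2k}$.

If $0<s<k$, the two walks share at least $s+1$ vertices. There are then
$O(d^{2k-s-2})$ choices of $(j,\omega,\omega')$, and these terms contribute
$O(\eta B'^Cd^{-2})$. If $s=k$, the contribution is
$O(\eta d^{-1}\max_j\E|F_j|)$. The main term, $s=0$, is
\begin{equation}\label{main}
\eta\,d^{-2k}\sum_j\sum_{\omega,\omega'}\E\,\partial_\omega\partial_{\omega'}F_j ,
\end{equation}
with $\omega$ rooted at $0$ and $\omega'$ rooted at $j$.

Since $\partial_{il}G=-G(e_ie_l^T+e_le_i^T)G$, each derivative in (\ref{main})
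is a sum of at most $C$ monomials. Each monomial consists of two chains of
resolvent entries leading from $0$ to $j$. Call an entry a \emph{link} if one of
its indices is a vertex of $\omega$ and the other a vertex of $\omega'$. Here
vertices are treated as labels, even when the walks overlap. Each chain contains
a link. We sum over $j$ at fixed shape of $\omega'$, using two links and the
Ward identity $\eta\sum_l|G_{il}|^2=\im g_i$. This bounds (\ref{main}) by
$CB'^Cd^{-2}$.

\emph{The edges.} Let $\lambda$ be the mean of the measure which gives weight
$b^{-10}D_{\alpha\alpha'}^2$ to each pair of eigenvalues
$(x,y)=(E_\alpha,E_{\alpha'})$. It is symmetric and has mass $\sigma$. With
$a_x=(x-z)^{-1}$,
\begin{equation}\label{lor}
\mathcal I=\int\frac{4\eta_*^2\,d\lambda}{(x-y)^2+4\eta_*^2},\qquad
\frac{4\eta^2}{(x-y)^2+4\eta^2}=\frac{2\eta}\pi\int\im a_x\im a_y\,dE .
\end{equation}
The region $|x|>2+2\kappa_0$ is negligible by the bound on $\|H\|$. Cover
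$\big||x|-2\big|\le2\kappa_0$ by shells $\Omega$. The innermost is
$\big||x|-2\big|\le\kappa_1$ with $\kappa_1=b^{-4/11}$. The others are
$\kappa_1/2\le\big||x|-2\big|\le\kappa_1$, with $\kappa_1$ doubling at each step.

On a shell take $\eta=b^{-1}\kappa_1^{-7/4}$, so that $\eta_*\le\eta\le\kappa_1$.
For $x\in\Omega$, the integrand of $\mathcal I$ is at most
$C\eta\int_\Omega\im a_x\im a_y\,dE$. The shell therefore contributes at most
\[
C\int_\Omega\eta\sum_j\E\big[Q_0Q_j(\im G_{0j})^2\big]\,dE .
\]
The law (\ref{ll}) applies, since $b\eta(\kappa+\eta)^{3/2}\ge c\kappa_1^{-1/4}\ge cb^{\beta/8}$.
It gives $B'=C$ and $(\im G_{0j})^2\le C\kappa_1$. By the expansion, with
$F_j=(\im G_{0j})^2$, the contribution is at most
$C\kappa_1(d^{-2}+\eta\kappa_1d^{-1})\le Cb^{-2}\kappa_1^{1/4}$. All the shells
together give $o(b^{-2})$. The same holds with $y$ in place of $x$.

\emph{The bulk.} It remains to treat $|x|,|y|\le2-2\kappa_0$. Now take
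$\eta=\eta_*$. Let $0\le\chi\le1$ equal one for $|E|\le2-\frac32\kappa_0$ and
vanish for $|E|\ge2-\kappa_0$, with $|\chi'|\le C/\kappa_0$. Inserting $\chi(E)$
in the second formula of (\ref{lor}) changes it by $O(\eta^3\kappa_0^{-3})$. By
positivity we may then integrate over all $(x,y)$.

Write $2\im a_x\im a_y=\operatorname{Re}(a_x\bar a_y-a_xa_y)$. Up to sign,
$\int\chi a_xa_y\,dE$ is a divided difference of $x\mapsto\int\chi a_x\,dE$. The
derivative of this function is $\int\chi'a_x\,dE=O(\kappa_0^{-1}\log b)$. So the
term $a_xa_y$ contributes $O(\sigma\eta\kappa_0^{-1}\log b)=o(b^{-2})$. We have
shown that
\begin{equation}\label{bulk}
\mathcal I\le\frac1\pi\int\chi(E)\,\eta\sum_j\E\big[Q_0Q_j|G_{0j}|^2\big]\,dE+o(b^{-2}).
\end{equation}

Apply the expansion with $B'=B$. Since $|G_{0j}|\le1+\Lambda_0$,
Lemma~\ref{below} shows that the terms with $s>0$ contribute $o(b^{-2})$. In
(\ref{main}), the following each cost $O(d^{-2}B^C(\E\Lambda_0+\eta))$:
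\begin{itemize}
\item monomials with three or more links, by H\"older's inequality and
$\eta\sum_l|G_{il}|^3\le\eta B^3+B\Lambda_i$;
\item monomials with an entry joining two different vertices of the same walk;
\item replacing each remaining diagonal entry by $m$ or $\bar m$.
\end{itemize}
When the small factor sits on $\omega'$, we first use translation invariance to
fix $\omega'$ and sum over the position of $\omega$.

In the surviving monomials the two chains run along complementary arcs of
$\omega$, starting from $0$ and ending at a common vertex. If the first arc has
$a$ edges, $0\le a\le k$, there are two such choices, each of weight
$(-m)^a(-\bar m)^{k-a}$. The same holds for $\omega'$. The two links form a
factor $|G_{il}|^2$, which is summed by the Ward identity. Thus (\ref{main}) equals
\[
\sigma^2\Big(\sum_{a=0}^k(-m)^a(-\bar m)^{k-a}\Big)^2\im m
+O\big(d^{-2}B^C(\E\Lambda_0+\eta)\big).
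\]
As $\eta\to0$, the first term divided by $\sigma^2$ converges boundedly to
$\pi U_k(E)^2\rho(E)$. For small $\beta$, the error integrates to $o(b^{-2})$ by
Lemma~\ref{below}. Since $\int U_k^2\rho=1$, (\ref{bulk}) proves the lemma.
\end{proof}

\section{Results}

We begin with the mean square displacement.

\begin{theorem}\label{th1}
For every $n$ and $b$, $\ \sup_t\sum_j|j|^n\,\E|\psi_j(t)|^2\le C_nb^{2n}$.
In particular $\tM(t)\le Cb^4$. Moreover,
\[
\lim_{T\to\infty}\frac1T\int_0^T\tM(t)\,dt\ge\frac{b^2(b+1)^2}4 .
\]
\end{theorem}

\begin{proof}
In finite volume, the block $1_Je^{-itH}1_I$ has operator norm at most one and
trace norm at most $\sum_\alpha\sqrt{p_Ip_J}$. So Lemma~\ref{loc} bounds the mean
of its squared Hilbert--Schmidt norm. By Fatou's lemma the bound holds on
$\mathbb Z$. Taking $|I|=b^2$ and $|J|=2b^2$, translation invariance gives
\[
\sum_{R\le|j|<R+b^2}\E|\psi_j(t)|^2\le Ce^{-c\sqrt R/b}.
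\]
This proves the moment bounds.

Each $\E|\psi_j(t)|^2$ is the Fourier transform of a finite measure. Its
long-time average therefore exists and equals the limit of its Laplace averages.
The moment bounds extend this to $\tM$.

For the lower bound we must exchange the limits $t\to\infty$ and $N\to\infty$.
In finite volume, the Laplace average of $|(e^{-itH})_{ij}|^2$ at rate $2\eta$ is
$\frac{2\eta}\pi\int(\im G_{ij})^2dE$. For $i\ne j$ write
$(\im G_{ij})^2=\im g_i\im g_j-\mathcal D$. By (\ref{lor}), the product
contributes at least $\sum_\alpha\phi_\alpha(i)^2\phi_\alpha(j)^2$.

Minami's estimate \cite{Mi,GV} states that $\E\mathcal D$ is at most $\pi^2$
times the squared supremum of the density of the diagonal entries. We use it for
$|E|\le A$. For $|E|>A$ we use $\eta\mathcal D\le\im g_i$, whose mean integrates
to $O(1/A)$ by (\ref{wick}). Hence $\eta\int\E\mathcal D\,dE\to0$ as $\eta\to0$,
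uniformly in $N$, $i$ and $j$.

Multiply by $|i-j|/N$ and sum over $|i-j|\le R$. Let $N\to\infty$, then
$\eta\to0$, then $R\to\infty$. By (\ref{mom}) and Lemma~\ref{toda}, the long-time
average of $\sum_j|j|\,\E|\psi_j(t)|^2$ is at least $b(b+1)/2$. Jensen's
inequality gives the claim.
\end{proof}

The constant $1/4$ may be compared with the value $0.668$ quoted in \cite{PRT}.
We now come to the fluctuations.

\begin{theorem}\label{th2}
For every $\epsilon>0$ there are $c_\epsilon>0$ and $b_\epsilon$ such that, for
all $b\ge b_\epsilon$ and all $t$,
\begin{equation}\label{res1}
\tM(t)\ge\epsilon b^4\quad\Longrightarrow\quad\Delta_{\tM}(t)\ge c_\epsilon b^{7/2}.
\end{equation}
In the steady state, for all sufficiently large $b$,
\begin{equation}\label{res2}
\liminf_{T\to\infty}\ \frac{\int_0^T\Delta_{\tM}(t)\,dt}{\int_0^T\tM(t)\,dt}\ \ge\ c\,b^{-1/2}.
\end{equation}
\end{theorem}

The ratio in (\ref{res2}) is the long-time version of the one fitted by
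$b^{-0.75}$ in \cite{PRT}. That paper also takes $\tM/b^4$ to have a positive
limit at each fixed rescaled time. At any such time, (\ref{res1}) excludes
$\Delta_{\tM}\sim b^{\nu}$ with $\nu<7/2$, whereas the fitted value is
$\nu\approx3.25$.

\begin{proof}
\emph{The displacement operator.} Let $\JJ=i[H,X]$ and $V=e^{-itH}$, and put
\[
Y=V^*XV-X=\int_0^t\JJ(s)\,ds,\qquad Z=Y^2 .
\]
These matrices are translation covariant, and $u(t)=Z_{00}$. Wick's rule gives
$\|\JJ\|_8\le Cb$. From $[X,V]=VY$ we get $[X,[X,V]]=V(Z+[X,Y])$. Since $Z$ is
Hermitian and $[X,Y]$ is anti-Hermitian,
\[
\|Z\|_2^2\le\big\|[X,[X,V]]\big\|_2^2=\sum_jj^4\,\E|\psi_j(t)|^2 .
\]
Also $i\LL Y=\JJ(t)-\JJ$. By Theorem~\ref{th1}, uniformly in $t$,
\begin{equation}\label{Zb}
\|Z\|_2=\|Y\|_4^2\le Cb^4,\qquad\|\LL Y\|_4\le Cb,\qquad\|\LL Z\|_2\le Cb^3 .
\end{equation}

We improve the last bound by averaging over short times. Let
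$\mathcal AA=2\eta_0\int_0^\infty e^{-2\eta_0s}A(s)\,ds$. Duhamel's formula gives
the ballistic bound $\sum_jj^4P(j)\le Cb^4\eta_0^{-4}$. With Lemma~\ref{short}
and Cauchy--Schwarz, this yields $\sum_jj^2P(j)\le Cb^2\eta_0^{-7/4}$.
Integrating by parts in $s$, and then interpolating between $L^2$ and $L^8$,
\[
\|\mathcal A\JJ\|_2\le2\eta_0\Big(\sum_jj^2P(j)\Big)^{1/2}\le Cb\,\eta_0^{1/8},
\qquad\|\mathcal A\JJ\|_4\le Cb\,\eta_0^{1/24}.
\]
Now $\LL Z=(\LL Y)Y+Y(\LL Y)$ and $\|Y(s)-Y\|_4\le Cbs$. So the factor $Y$ can be
taken out of the average, at a cost $Cb^2/\eta_0$ in $L^2$. For $Z_1=\mathcal AZ$
we obtain
\begin{equation}\label{Z1}
\|Z_1\|_2\le Cb^4,\qquad\|Z-Z_1\|_2\le Cb^3/\eta_0,\qquad
\|\LL Z_1\|_2\le Cb^{3-1/480}.
\end{equation}

\emph{Covariance with the cycle sums.} Fix an even $k$, choose $\beta<1/480$ as
in Lemma~\ref{key}, and let $A=D-\sigma U_k(H)$. We have $\LL U_k(H)=0$ and
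$\tr U_k(H)^2\to1$. By (\ref{sig}) and Lemma~\ref{key},
\[
0\le\big\langle A,(1+\LL^2/4\eta_*^2)^{-1}A\big\rangle
=\mathcal I-2\sigma^2+\sigma^2\tr U_k(H)^2\le o(\sigma^2).
\]
By Cauchy--Schwarz and (\ref{Z1}),
\[
|\tr Z_1A|\le\Big(\|Z_1\|_2^2+\frac{\|\LL Z_1\|_2^2}{4\eta_*^2}\Big)^{1/2}o(\sigma)=o(b^3).
\]
Since $\|A\|_2\le Cb^{-1/2}$, we also have $\tr(Z-Z_1)A=o(b^3)$. Finally
$\tr ZD=\E[u(t)Q_0]$. Therefore, uniformly in $t$,
\begin{equation}\label{cov}
\operatorname{Cov}\big(u(t),Q_0\big)=\sigma\,\tr\big(ZU_k(H)\big)+o(b^3).
\end{equation}

\emph{The width depends on the energy.} It remains to find a $k$ for which the
right side is large. Let $G_n(E)=E^{2n}/\mathrm{Cat}_n$, where $\mathrm{Cat}_n$
is the Catalan number. Then $G_n\rho$ is a probability density which
concentrates at the band edges as $n$ grows.

For an eigenvector in finite volume, with centre $\bar x=\langle\phi,X\phi\rangle$,
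we have $Y\phi=(e^{-itE}V^*-1)(X-\bar x)\phi$. Hence
$\|Y\phi\|^2\le2\sum_{i,j}(i-j)^2\phi_i^2\phi_j^2$. Fatou's lemma, applied to
$\|[X,V]H^ne_i\|^2$, and then H\"older's inequality give
\begin{align*}
\tr\big(ZG_n(H)\big)&\le2\limsup_{N\to\infty}\int G_n(E)\,x^2\,d\mu_N\\
&\le2\limsup_{N\to\infty}\Big(\int G_n|x|\,d\mu_N\Big)^{3/4}
\Big(\int G_n^2\,d\mu_N\Big)^{1/8}\Big(\int x^{10}d\mu_N\Big)^{1/8}.
\end{align*}
By Lemma~\ref{toda}, the first integral tends to
$b(b+1)\big(\frac1{n+2}+O_n(1/b)\big)$. The second tends to
$\mathrm{Cat}_{2n}/\mathrm{Cat}_n^2+O_n(1/b)$, and
$\mathrm{Cat}_{2n}/\mathrm{Cat}_n^2\le Cn^{3/2}$. The third is at most $Cb^{20}$
by (\ref{mom}). So for $b$ large in terms of $n$,
\[
\tr\big(ZG_n(H)\big)\le Cb^4n^{-9/16},
\]
with $C$ an absolute constant. Choose $n$ such that $Cn^{-9/16}\le\epsilon/2$.

Suppose that $\tr Z=\tM(t)\ge\epsilon b^4$. Then
$\tr(Z(1-G_n(H)))\ge\epsilon b^4/2$. The polynomial $1-G_n$ is even and has mean
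zero under $\rho$, so it is a fixed linear combination of
$U_2,U_4,\dots,U_{2n}$. Consequently $|\tr(ZU_k(H))|\ge c_\epsilon b^4$ for one of
these finitely many $k$. By (\ref{sig}) and (\ref{cov}), after decreasing
$c_\epsilon$,
\[
\Delta_{\tM}(t)\ge\frac{|\operatorname{Cov}(u(t),Q_0)|}{\sqrt\sigma}\ge c_\epsilon b^{7/2}.
\]
This is (\ref{res1}).

By Theorem~\ref{th1}, $\tM\le Cb^4$ and its long-time average exceeds $b^4/4$.
The times at which $\tM(t)\ge b^4/8$ therefore have lower density at least
$1/(8C)$. Now (\ref{res2}) follows from (\ref{res1}) with $\epsilon=1/8$.
\end{proof}

\section{Conclusions and perspectives}

For a packet started at one site of a Gaussian BRM, the mean square displacement
saturates at order $b^4$. Its relative fluctuations in the steady state are at
least of order $b^{-1/2}$. This rules out both the exponent $0.75$ and the value
$1$ suggested by counting independent contributions. Formula (\ref{cov})
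identifies the source of these fluctuations: the width remains correlated, at
arbitrarily long times, with short cycles of matrix elements through the
starting site.

We have not proved an upper bound on $\Delta_{\tM}$ beyond $Cb^4$, and the
following remarks are heuristic. Lemma~\ref{toda} indicates a localization length
proportional to $4-E^2$. The steady-state width at energy $E$ should then be
proportional to $(4-E^2)^2=10-5U_2+U_4$. Asymptotically $\sigma=1/b$ for $k=2$
and $\sigma=2/(3b)$ for $k=4$. If these two cycle sums account for all the
leading variance, the fluctuations are Gaussian and
\[
\Delta_{\tM}/\tM\simeq\sqrt{77/300}\;b^{-1/2}\approx0.51\,b^{-1/2}.
\]
The shapes of the individual eigenvectors should add a term of order $b^{-2}$ to
the relative variance. A sum of the two terms has an effective exponent between
$1/2$ and $1$, which would explain the value measured for $b\le30$. Proving this
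picture requires a quantitative decorrelation of localized eigenvectors at
different energies.

\end{document}
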